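\documentstyle[preprint,aps]{revtex}
\tightenlines
\begin{document}
\title{\LARGE \bf Complete Ermakov Invariants for Scalar Field Minisuperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\scriptsize
The Ermakov scheme is extended to the nonseparable WDW equation of FRW universes with any number of self-interacting scalar fields and arbitrary Hartle-Hawking factor ordering. The potential is a confining Morse function of tempered growth with minimum zero. We prove that the Ermakov variables of the individual matter levels tend at large volume to a complete set of exact action-angle variables if and only if the universe is flat or open and the potential has no false vacuum. Hilltops and saddles do not spoil completeness. The massive scalar field is included, and for the flat universe its dynamical and geometrical angles are found in closed form.}
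\end{abstract}

\vspace{5mm}

{\bf 1}. Ermakov invariants [1] bring a time-dependent oscillator to action-angle form by means of one solution of the Milne-Pinney (MP) equation [2]. Rosu and Socorro [3] applied them to the Wheeler-DeWitt (WDW) equations of the empty Friedmann-Robertson-Walker (FRW) and Taub universes, and wrote the total angle as a Laplace-type integral. They left the massive scalar field for later study.

Subsequent work on empty universes [4] and massless fields [5] again deals with uncoupled oscillators. A mass couples infinitely many of them. For that case Kim [6] proposed invariants in terms of an infinite matrix, which must solve a system of the same form as the WDW equation. Dropping the couplings gives the adiabatic approximation used by Kiefer [7]. For the closed model, formal large-volume series were built on the oscillator levels by Hawking and Page and by Embacher, who conjectured that they give a basis of exact solutions [8]. The classical late-time oscillations are understood rigorously [9]. However, we know of no published proof that the matter levels account for all solutions of the WDW equation with a massive field.

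In the following we determine when the scheme of [3] describes the full coupled problem. For $d$ fields $\phi\in{\bf R}^d$, the WDW equation reads
$$
\left[\partial_\Omega^2+Q\partial_\Omega-\nabla_\phi^2-\kappa e^{-4\Omega}+e^{-6\Omega}V(\phi)\right]\Psi=0~.
\eqno(1)
$$
Here $Q$ is any real factor ordering parameter and $\kappa=0,\pm1$ is the curvature index. The scale factor is $a=e^{-\Omega}$, so $\Omega\to-\infty$ is the limit of large volume. We assume that $V$ is smooth, has minimum $0$, tends to infinity at infinity, and has only nondegenerate critical points. We also require, for some $b$ and all multi-indices $\alpha$,
$$
|\partial^\alpha V|\le C_\alpha(1+V)~,\qquad
1+V(\phi)\le C(1+|\phi-\tilde\phi|)^{b}\,(1+V(\tilde\phi))~.
\eqno(2)
$$
Examples are $m^2\phi^2$, which gives Eq.~(13) of [3], the double well $(\phi^2-1)^2$, and $m_1^2\phi_1^2+m_2^2\phi_2^2+\phi_1^2\phi_2^2$. A {\em false vacuum} is a local minimum with $V>0$.

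At each of the finitely many zeros $\phi_j$ of $V$, let $V_2(y)$ and $V_3(y)$ be the quadratic and cubic Taylor terms. Take a real orthonormal eigenbasis $u_n$ of $L=-\nabla_y^2+V_2$, with eigenvalues $E_n$, which diagonalizes $V_3$ within each eigenspace. Put $c_n=\langle u_n,V_3u_n\rangle$. The label $n$ runs over the levels of all the zeros. For $V=m^2\phi^2$ one has $E_n=m(2n+1)$ and $c_n=0$. A real solution $\Psi$ has the mode variables
$$
q_n=\langle e_n,\Psi\rangle~,\qquad p_n=e^{Q\Omega}\langle e_n,\dot\Psi\rangle~,\qquad
e_n=a^{3d/4}u_n\left(a^{3/2}(\phi-\phi_j)\right)~,
$$
where the dot means $\partial_\Omega$ and the scalar product is that of $L^2({\bf R}^d)$. Complex solutions are treated through their real and imaginary parts.

To each level we attach the MP equation
$$
\ddot\rho_n+Q\dot\rho_n+W_n\rho_n=\frac{e^{-2Q\Omega}}{\rho_n^3}~,\qquad
W_n=E_na^3+c_na^{3/2}-\kappa a^4~.
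\eqno(3)
$$
For $\kappa\le0$ we take the positive solution with $e^{Q\Omega}\rho_n^2W_n^{1/2}\to1$ as $a\to\infty$. For $\kappa=1$ we allow any positive solution. The Ermakov amplitude and angle are
$$
b_n=\frac{1}{\sqrt2}\left[\frac{q_n}{\rho_n}+i\left(\rho_np_n-e^{Q\Omega}\dot\rho_nq_n\right)\right]~,\qquad
\Delta\theta_n=\int_0^\Omega\frac{e^{-Q\tilde\Omega}}{\rho_n^2}\,d\tilde\Omega~.
\eqno(4)
$$
Without matter, $E_n=c_n=0$ and $|b_n|^2$ is the invariant of [3]. With matter it is not conserved, and we consider
$$
\beta_n=\lim_{\Omega\to-\infty}e^{i\Delta\theta_n}b_n~,\qquad {\cal I}_n=|\beta_n|^2~.
\eqno(5)
$$

It remains to fix the space of solutions. Put $t=-\Omega$, denote $\partial_t$ by a prime, and define
$$
\psi=e^{Q\Omega/2}\Psi~,\quad A=-\nabla_\phi^2+a^6V+|\kappa|a^4~,\quad
z=\frac{A^{1/4}\psi+iA^{-1/4}\psi'}{\sqrt2}~.
\eqno(6)
$$
For $\kappa\le0$, $\|z\|^2$ is the total action, i.e., energy over frequency summed over the instantaneous modes. Let ${\cal S}$ be the space of real solutions with $\|z\|<\infty$. We call the Ermakov scheme {\em complete} if the limits (5) exist on all of ${\cal S}$ and $\Psi\mapsto(\beta_n)$ is a bijection onto the complex sequence space $\ell^2$. Our result is the following.

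\medskip

{\em For every $Q$, the Ermakov scheme of Eq.~(1) is complete if and only if $\kappa\le0$ and $V$ has no false vacuum. For $\kappa\le0$ the limits (5) always exist, every sequence in $\ell^2$ occurs, and the ${\cal I}_n$ are exact invariants in involution. In the complete case $\sum_n{\cal I}_n=\lim_{a\to\infty}\|z\|^2$.}

\medskip

The difficult part is completeness. Inflation moves the action to exponentially high levels, and some of it could escape to $n=\infty$. We take $\kappa\le0$ in Sections 2--6 and treat $\kappa=1$ in Section 7. Throughout, $t\ge0$, the positive constants $c,C$ do not depend on $t$, and operator estimates are in norm.

\medskip

{\bf 2}. We first reduce Eq.~(1) to a unitary evolution. The method is an approximate diagonalization, as used for Klein-Gordon fields [10]. Write
$$
h=e^{-3t}~,\quad k=-ih\nabla_\phi~,\quad P=k^2+V~,\quad w=|\kappa|e^{-2t}~,\quad H=(P+w)^{1/2}~.
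$$
Thus $P$ is the energy density, $H$ is the Hubble rate, and the inverse volume $h$ acts as a Planck constant. We also set $\omega=A^{1/2}=H/h$ and $B=A^{1/4}$. Eq.~(1) becomes $\psi''+A\psi=\frac14Q^2\psi$.

Fix a smooth compactly supported vector field $v$ equal to $\phi-\phi_j$ near each zero. Then $v^2\le CV$ and ${\rm div}\,v+CV\ge c$. The inequality $\|(k-iv)f\|^2\ge0$ gives $k^2+v^2\ge h\,{\rm div}\,v$. Integration by parts gives
$$
\|Pf\|^2=\|k^2f\|^2+\|Vf\|^2+2\|V^{1/2}kf\|^2-h^2\langle f,(\nabla^2V)f\rangle~.
$$
Together with (2), these facts yield
$$
P\ge ch~,\qquad \|k^2f\|+\|Vf\|\le C\|Pf\|~.
\eqno(7)
$$
Hence the domain of $A$ is constant, and $A^{(l)}A^{-1}=O(1)$ for each time derivative $A^{(l)}$. By interpolation, $A^{-\sigma}A^{(l)}A^{\sigma-1}=O(1)$ for $0\le\sigma\le1$.

It follows that
$$
A^{-\gamma}(A^\alpha)^{(l)}A^{\gamma-\alpha}=O(1)~,\qquad 0\le\gamma\le\alpha\le\frac12~,\quad l\ge1~.
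\eqno(8)
$$
Indeed, differentiate $A^\alpha=\frac{\sin\pi\alpha}{\pi}\int_0^\infty s^{\alpha-1}A(A+s)^{-1}ds$ and take $\sigma=\gamma+\frac14$. The left side of (8) becomes
$$
\int_0^\infty\frac{s^{3/4}A^{1/4}}{A+s}\;\Xi(s)\;\frac{s^{1/4+\alpha}A^{3/4-\alpha}}{A+s}\,\frac{ds}{s}
$$
with $\Xi(s)$ uniformly bounded. Now use the Schwarz inequality and the spectral identity $\int_0^\infty\|s^{1-r}A^r(A+s)^{-1}f\|^2ds/s=C_r\|f\|^2$, valid for $0<r<1$.

By (8), $M=B'B^{-1}$ and its derivatives are bounded. With $S=\frac12(M+M^\dagger)$ and $K=\frac12(M-M^\dagger)$, the equation of motion is
$$
z'=-i\omega z+Kz+S\bar z+\frac{i}{4}Q^2\omega^{-1}{\rm Re}\,z~.
\eqno(9)
$$
By Kato's theorem [11], skew-adjoint generators with a constant domain and strongly $C^1$ time dependence have a propagator preserving that domain. The same holds after adding a bounded $C^1$ term. So (9) is well posed, and $-i\omega$ has a unitary propagator $U(t)$ with $U(0)=1$. We compute on the domain of $\omega$ and extend the estimates by density.

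The terms $K$ and $S$ can be removed as follows. Let $\Gamma$ be $B$ or $\omega$, with lower bound $\gamma_0$, and suppose that $\|T\|,\|T'\|\le\tau$. The equation $\Gamma Z+Z\Gamma=T$ is solved by $Z=\int_0^\infty e^{-r\Gamma}Te^{-r\Gamma}dr$. Since $\|\Gamma^{1/2}e^{-r\Gamma}\|\le r^{-1/2}$,
$$
\|Z\|\le\tau/\gamma_0~,\qquad \|\Gamma^{1/2}Z\|+\|Z\Gamma^{1/2}\|\le C\tau\gamma_0^{-1/2}~.
$$
The derivative $Z'$ is the same integral with $T'-\Gamma'Z-Z\Gamma'$ in place of $T$. By (8), $\Gamma'=\Gamma^{1/2}O(1)\Gamma^{1/2}$, so $\|Z'\|\le C\tau/\gamma_0$.

Apply this to
$$
\omega Z_1+Z_1\omega=S~,\qquad BZ_2+Z_2B=\frac12B^{-1}M~.
$$
The second equation implies $[\omega,Z_2]=\frac12[B,B^{-1}M]=K$. Since $\omega\ge ch^{-1/2}$, the operators $Z_1,Z_2,Z_1',Z_2'$ are $O(h^{1/2})$. Therefore $\zeta=z+iZ_1\bar z+iZ_2z$ obeys
$$
\|\zeta-z\|+\|\zeta'+i\omega\zeta\|\le Ch^{1/2}\|z\|~.
$$
As $h^{1/2}$ is integrable, Gronwall's inequality shows that $U^\dagger z$ has a limit $f$. For large $t_0$ the map $z(t_0)\mapsto f$ equals $U(t_0)^\dagger+O(h(t_0)^{1/2})$, so it is invertible. Thus {\em $\Psi\mapsto f$ is a real-linear isomorphism of ${\cal S}$ onto complex $L^2$, and}
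$$
z(t)=U(t)f+O(h^{1/2})\|f\|~.
\eqno(10)
$$

\medskip

{\bf 3}. Next, we show that the limits (5) exist. Fix a level and omit its index where no confusion arises. Constants may now depend on the level, and $t$ is large. By the Liouville-Green theorem [12], the equation $x''+(W-\frac14Q^2)x=0$ has a solution with
$$
|x|=W^{-1/4}\left(1+O(W^{-1/2})\right)~,\qquad x'/x=iW^{1/2}+O(1)~.
\eqno(11)
$$
After adjusting a constant phase, $x=e^{Q\Omega/2}\rho\,e^{-i\Delta\theta}$. This provides the MP function chosen in Section 1, which is unique by Pinney's formula [2]. Eq.~(4) then reads
$$
e^{-i\Delta\theta}\,\bar b_n=\frac{i}{\sqrt2}\left(x\langle e_n,\psi'\rangle-x'\langle e_n,\psi\rangle\right)~.
\eqno(12)
$$

Pass unitarily to $y=h^{-1/2}(\phi-\phi_j)$ and put $\Lambda=\frac32(y\cdot\nabla_y+\frac d2)$. The operator $\partial_t^2+A-\frac14Q^2$ becomes
$$
(\partial_t+\Lambda)^2+W-\frac14Q^2+h^{-1}(L-E_n)+h^{-1/2}(V_3-c_n)+V_*~,
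\eqno(13)
$$
where $|V_*|$ is bounded by a fixed polynomial in $y$. Consider the trial function
$$
\Phi=x\,u_n+h^{1/2}x\,u^{(1)}+h\,x'\,u^{(2)}~,
$$
where
$$
(L-E_n)u^{(1)}=-(V_3-c_n)u_n~,\qquad u^{(2)}=\frac34y^2u_n~.
$$
The equation for $u^{(1)}$ is solvable by our choice of basis, and $(L-E_n)u^{(2)}=-2\Lambda u_n$. Both corrections are polynomials times a Gaussian.

When (13) acts on $\Phi$, the corrections cancel $h^{-1/2}x(V_3-c_n)u_n$ and $2x'\Lambda u_n$. Using $x'''+(W-\frac14Q^2)x'=-W'x$ and $hW\ge c$, the remaining terms have norm at most
$$
C|x|\left(1+(hW)^{1/2}+hW\right)\le ChW^{3/4}~.
$$
Moreover $A\ge cW$, so $\|\psi\|\le CW^{-1/4}\|f\|$. The Wronskian $\frac{i}{\sqrt2}\int(\Phi\psi'-\Phi'\psi)d\phi$ therefore has derivative $O(hW^{1/2})\|f\|$. It differs from (12) by a term of the same order, because
$$
\|B(\Phi-xe_n)\|\le ChW^{1/2}~,\qquad \|\Phi'-x'e_n\|\le ChW^{3/4}~.
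$$
Since $hW^{1/2}$ decays exponentially in $t$, the limits exist, and
$$
|e^{i\Delta\theta_n}b_n-\beta_n|\le C_n\|f\|\times
\left\{\begin{array}{ll}a^{-3/2}~,&\kappa=0~,\\ a^{-1}~,&\kappa=-1~.\end{array}\right.
\eqno(14)
$$

From $(A/W-1)e_n\to0$ and $A/W\ge c$ we get $(A/W)^{\pm1/4}e_n-e_n\to0$. By (10) and (11), the quantity (12) thus equals $e^{-i\Delta\theta_n}\langle e_n,Uf\rangle+o(1)\|f\|$, uniformly in $f$. Comparison with (14) gives the norm limits
$$
f_n=\lim_{t\to\infty}e^{i\Delta\theta_n}U^\dagger e_n~,\qquad \bar\beta_n=\langle f_n,f\rangle~.
\eqno(15)
$$
The $f_n$ are orthonormal, since the overlaps between different zeros tend to zero. Hence {\em every sequence in $\ell^2$ occurs}.

The conserved symplectic form of two solutions is $\int(\psi\tilde\psi'-\psi'\tilde\psi)d\phi=2\,{\rm Im}\langle f,\tilde f\rangle$. So the $\beta_n$ are canonical complex coordinates, and {\em the ${\cal I}_n$ are in involution}. Completeness is equivalent to the $f_n$ being a basis, and the sum rule is then Parseval's identity.

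\medskip

{\bf 4}. We now locate $f(t)=U(t)f$ in phase space by the method of propagation observables [13]. Write $\langle Y\rangle=\langle f(t),Yf(t)\rangle$. Its time derivative is $\langle{\cal D}Y\rangle$, where ${\cal D}Y=Y'+\frac ih[H,Y]$.

Let $\hat F$ be the Weyl quantization, with Planck constant $h$, of a real symbol $F(\phi,k,w)$, in which $w\in[0,1]$ is a parameter. Put $P_0=k^2+V$ and $H_0=(P_0+w)^{1/2}$ for the classical functions. We use three standard results. The first two concern symbols bounded with all their derivatives, and all three are uniform in smooth compact families.

(a) One has $\hat F\hat G=\widehat{FG}+\frac{h}{2i}\widehat{\{F,G\}}+O(h^2)$ and $\frac ih[\hat F,\hat G]=\widehat{\{F,G\}}+O(h^2)$, where $\{F,G\}=\nabla_kF\cdot\nabla_\phi G-\nabla_\phi F\cdot\nabla_kG$. Also $\|\hat F\|\le\sup_{\phi,k}|F|+o(1)$ [14].

(b) If $F\ge0$, then $\hat F\ge-Ch^2$. This is the Fefferman-Phong inequality [15].

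(c) Under (2), for $g\in C_c^\infty({\bf R})$ the Weyl symbol of $g(P)$ has an expansion $g(P_0)+\sum_{l\ge2}h^lg_l$. Each $g_l$ is supported where $P_0\in{\rm supp}\,(dg/dP)$. The remainders and their derivatives decrease faster than any power of $1+P_0$ [14].

The classical equations of motion define the vector field $X$,
$$
\phi'=\frac{k}{H_0}~,\qquad k'=-3k-\frac{\nabla V}{2H_0}~,\qquad w'=-2w~,
\eqno(16)
$$
for which $XP_0=-6k^2$. Suppose that $F$ has compact support in $P_0>0$, or that $F=G(P_0)$ with $G\in C_c^\infty({\bf R})$ constant near $0$. Then
$$
{\cal D}\hat F=\widehat{XF}+O(h^2)~.
\eqno(17)
$$
To see this, note that the explicit derivative of $\hat F$ has the exact symbol $-3k\cdot\nabla_kF-2w\partial_wF$. For $F$ of the first kind, choose $g\in C_c^\infty(0,\infty)$ with $g(P_0)=1$ near its support. By (c), $(1+P)(1-g(P))\hat F=O(h^3)$. We may therefore replace $H$ by $Hg(P)$ in the commutator and apply (a) and (c). For the second kind, $G(P)$ commutes with $H$. The difference $\hat F-G(P)$ is $h^2$ times an operator of the first kind, plus a remainder that is $O(h^3)$ even after multiplication by $1+P$. This proves (17).

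The equilibria are the points $(\phi,0)$ with $\nabla V=0$. Given a nonnegative $g\in C_c^\infty(0,\infty)$, choose $G$ as above, nonincreasing on $[0,\infty)$ and of slope $-1$ near ${\rm supp}\,g$. Set
$$
J=G(P_0)-\eta\,g(P_0)\,k\cdot\nabla V~.
$$
Outside the support of $g(P_0)$ we have $XJ\ge0$. On that support,
$$
XJ=(6+O(\eta))k^2+\eta\,g(P_0)\left(\frac{|\nabla V|^2}{2H_0}+3k\cdot\nabla V\right)~.
$$
For small $\eta>0$ it follows that, everywhere,
$$
J\ge0~,\qquad XJ\ge c\,g(P_0)\left(k^2+|\nabla V|^2\right)~.
\eqno(18)
$$

Let $F$ have compact support away from the equilibria. Then $F^2\le C\,XJ$ for a suitable $g$. Using (a), (b) and (17), we obtain
$$
\int_0^\infty\|\hat Ff(t)\|^2dt\le C\|f\|^2~,\qquad \hat Ff(t)\to0~.
\eqno(19)
$$
The second statement follows from the first because $\langle\widehat{F^2}\rangle$ has a bounded derivative.

Furthermore, $P'=-6k^2$ gives ${\cal D}[s(P+s)^{-1}]\ge0$ for every constant $s>0$. Thus nothing escapes to infinite density:
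$$
\lim_{s\to\infty}\;\sup_t\|1_{P>s}f(t)\|=0~,
\eqno(20)
$$
where $1_{P>s}$ is the spectral projection.

Finally, let $o$ be an equilibrium with potential $V_o>0$. Let $\chi(\phi,k)$ be a cutoff of small support that equals $1$ near $o$. Then ${\cal D}\hat\chi=\hat F\,\widehat{X\chi}\,\hat F+O(h)$ for some $F$ as in (19). By (19) and the Schwarz inequality, the strong limit
$$
\Pi_o=\lim_{t\to\infty}U^\dagger\hat\chi U
$$
exists and does not depend on $\chi$. Shrinking the support of $\chi$ and using (a), we find for every compactly supported symbol $F$
$$
(\hat F-F(o))f(t)\to0\qquad{\rm if}\quad f\in{\rm Ran}\,\Pi_o~,
\eqno(21)
$$
where $F(o)$ is evaluated at $w=0$.

\medskip

{\bf 5}. Suppose that $o$ is a false vacuum. Near $o$ we can take $\chi$ to be a nonincreasing function of $P_0$, so that $X\chi\ge0$. For a unit vector $f$, (17) and (b) give
$$
\langle f,\Pi_of\rangle\ge\langle\hat\chi\rangle_{t_0}-Ch(t_0)^2~.
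$$
The right side is positive if $t_0$ is large and $f(t_0)$ is a coherent state centered at $o$. Hence $\Pi_o\ne0$. On the other hand, $\|Pe_n\|=O(h)$, so $\hat\chi e_n\to0$ by (c). By (15) and (21), all the $\beta_n$ vanish on the range of $\Pi_o$. Thus {\em a false vacuum makes the scheme incomplete}.

Suppose instead that $o$ is a maximum or a saddle. Some classical trajectories end there, but we show that no quantum state does. Herbst and Skibsted [16] found the analogous phenomenon for Schr\"odinger operators with potentials homogeneous of degree zero.

The linearization of (16) at $o$ has the exponent $-2$ and the roots of
$$
\mu^2+3\mu+\frac{\lambda_i}{2V_o}=0~,
$$
where the $\lambda_i\ne0$ are the eigenvalues of the Hessian of $V$. No root has zero real part, and at least one is positive. By the stable manifold theorem there are smooth local coordinates $(\sigma_+,\sigma_-)$ in $(\phi,k,w)$ space in which the stable and unstable manifolds are $\sigma_+=0$ and $\sigma_-=0$. With adapted Euclidean norms,
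$$
X|\sigma_+|^2\ge c|\sigma_+|^2~,\qquad X|\sigma_-|^2\le0~.
$$

Take nonincreasing cutoffs $\chi_\pm$ of small support, equal to $1$ near $0$, and put
$$
F_0=|\sigma_+|^2\chi_+(|\sigma_+|^2)\,\chi_-(|\sigma_-|^2)~.
$$
Then $XF_0\ge cF_0$, except on the compact set $\Sigma$ that supports the term containing the derivative of $\chi_+$.

The unstable manifold lies in $w=0$, and on it $P_0<V_o$ except at $o$. Indeed, $XP_0=-6k^2$, and a backward orbit with $k\equiv0$ is an equilibrium. By shrinking the support of $\chi_-$ we can therefore arrange that $V_o/2\le P_0\le V_o-2\delta$ on $\Sigma$ for some $\delta>0$. In particular $k^2+|\nabla V|^2>0$ on $\Sigma$.

Choose $J$ in (18) with $g=1$ on this interval and $G=0$ above $V_o-\delta$. For large $C$, the symbol $F=F_0+CJ$ satisfies
$$
F\ge0~,\qquad F(o)=0~,\qquad XF\ge cF_0~.
$$
Let $F_1$ be one component of $\sigma_+$, cut off so that $F_1^2\le F_0$, and let $f\in{\rm Ran}\,\Pi_o$. By (21), $\langle\hat F\rangle\to0$, while (b) gives $\langle\hat F\rangle\ge-Ch^2$ at all times. Integration of (17) from $t$ to infinity yields
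$$
\int_t^\infty\|\hat F_1f(\tilde t)\|^2d\tilde t\le Ch(t)^2~.
\eqno(22)
$$

This conflicts with the uncertainty relation. The differential of $F_1$ in $(\phi,k)$ is nonzero at $o$, because the unstable manifold lies in $w=0$. So there is a compactly supported $F_2$ with $F_2(o)=0$ and $\{F_1,F_2\}(o)=1$. By (a) and (21),
$$
2\|\hat F_1f(t)\|\,\|\hat F_2f(t)\|\ge h\left(\|f\|^2+o(1)\right)~,\qquad \hat F_2f(t)\to0~.
$$
If $f\ne0$, then $\|\hat F_1f(t)\|/h\to\infty$, contradicting (22). Hence $\Pi_o=0$.

Each shell $\delta\le P_0\le s$ contains finitely many equilibria. Combining the last result with (19), (20) and (c), we conclude that {\em without false vacua the energy density tends to zero in every state},
$$
1_{P>\delta}f(t)\to0\qquad{\rm for\ all}\quad\delta>0~.
\eqno(23)
$$

\medskip

{\bf 6}. Completeness needs more than (23), since the levels $e_n$ have density of order $h$. We now prove that a small density must decay at this rate, as dust does.

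With the vector field $v$ of Section 2, introduce the virial $Y=\frac12(v\cdot k+k\cdot v)$. It satisfies $Y'=-3Y$ and $\pm Y\le CP$. A direct calculation gives $\frac ih[P,Y]=2(k^2-V)+T$, where
$$
T=\sum_{i,l}k_i\left(\partial_iv_l+\partial_lv_i-2\delta_{il}\right)k_l+(2V-v\cdot\nabla V)+O(h^2)~.
$$
Since $P'=-6k^2$, this means that
$$
P'+3P=-\frac{3i}{2h}[P,Y]+\frac32T~.
\eqno(24)
$$

We claim that $\pm T\le CP^{3/2}$. For the last term of $T$ this follows from $P\ge ch$. The second term is bounded by $CV^{3/2}$, by Taylor's formula at the zeros. Since $V^2\le CP^2$ and the power $3/4$ is operator monotone, $V^{3/2}\le CP^{3/2}$.

The quadratic form of the first term is bounded by $C\|\chi_0ku\|^2$, where $\chi_0(\phi)$ vanishes near the zeros and equals $1$ outside small neighborhoods of them. As $\chi_0^2\le CV$, (7) gives
$$
\|\chi_0ku\|^2={\rm Re}\langle\chi_0^2u,k^2u\rangle+O(h^2)\|u\|^2\le C\|Pu\|^2~.
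$$
Also $\|\chi_0ku\|\le C\|P^{1/2}u\|$. Splitting $u$ spectrally at $P=1$ gives $\|\chi_0ku\|\le C\|P^{3/4}u\|$, which proves the claim.

Now let $s(t)=s_0h(t)/h(t_0)$ be a threshold that decays like dust, and define
$$
R=(P+s)^{-1}~,\qquad Z=-\frac32\,s\,(HRYR+RYRH)~.
$$
The operator $sR$ commutes with $H$, and $(sR)'=-sR(P'+3P)R$. Since $H^2=P+w$, we also have $[H,Z]=-\frac32sR[P,Y]R$. The commutator in (24) therefore cancels exactly:
$$
{\cal D}(sR+Z)=Z'-\frac32\,sRTR~.
\eqno(25)
$$

The bound on $T$ gives $\|sRTR\|\le Cs^{1/2}$. To estimate $Z$, use
$$
\|R^{1/2}YR^{1/2}\|\le C~,\qquad \|R^{1/2}\|\le s^{-1/2}~,\qquad \|HR^{1/2}\|\le1+(w/s)^{1/2}~.
$$
These give $\|Z\|\le C(s^{1/2}+w^{1/2})$. The same bound holds for $Z'$, because $s'=-3s$, $Y'=-3Y$, $R'=R^{1/2}O(1)R^{1/2}$, and $H'=O(1)H$ by (8). The constants do not depend on $s_0$ or $t_0$. Integrating (25) for a unit vector $f$, we get
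$$
\left|\langle sR\rangle_t-\langle sR\rangle_{t_0}\right|\le C\left(s_0^{1/2}+e^{-t_0}\right)\qquad{\rm for\ all}\quad t\ge t_0~.
\eqno(26)
$$

Assume that there is no false vacuum, and let $\epsilon>0$. Choose first $s_0$ small and then $t_0$ large. By (23) and (26), $\langle sR\rangle_t\ge1-\epsilon$ for all $t\ge t_0$. Fix $\lambda>s_0/h(t_0)$ different from all the $E_n$. Then
$$
\|1_{P>\lambda h}f(t)\|^2\le2\epsilon\qquad{\rm for\ all}\quad t\ge t_0~.
$$

The harmonic approximation theorem [17] states that, as $h\to0$, the $l$th eigenvalue of $P/h$ tends to the $l$th of the numbers $E_n$, counted with multiplicity over all the zeros. The $e_n$ are asymptotically orthonormal and $(P/h-E_n)e_n\to0$. Consequently
$$
1_{P\le\lambda h}-\sum_{E_n<\lambda}|e_n\rangle\langle e_n|\to0
$$
in norm. By (15), $\sum_n|\langle f_n,f\rangle|^2\ge1-2\epsilon$. Since $\epsilon$ is arbitrary, the $f_n$ form a basis. Thus {\em for $\kappa\le0$ and no false vacuum the scheme is complete}.

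\medskip

{\bf 7}. For $\kappa=1$ the equation is $\psi''+A\psi=(\frac14Q^2+2a^4)\psi$, so the Cauchy problem is still well posed. Put $r_n=e^{Q\Omega/2}\rho_n$. By Pinney's formula, $r_n^2$ is a positive definite quadratic form in two solutions of $x''+(W_n-\frac14Q^2)x=0$. The Liouville-Green theorem now gives
$$
r_n\sim C_n\,a^{\gamma_n}\exp\left(\frac{a^2}{2}-\frac{E_na}{2}\right)~,\qquad r_n'\sim a^2r_n~,
\eqno(27)
$$
with constants $\gamma_n$. In particular, each $\Delta\theta_n$ converges.

Label the ground level at one zero by $n=0$. If the scheme were complete, we could choose $\beta_0$ so that $\langle e_0,\psi\rangle/r_0$ has a nonzero limit. Boundedness of the other $b_n$ would give $\langle e_n,\psi\rangle=O(r_n)$ and $\langle e_n,\psi'\rangle=O(a^2r_n)$.

Since $\Lambda$ is antisymmetric and $\Lambda u_0\ne0$, some level $l\ne0$ at the same zero has $\langle u_0,\Lambda u_l\rangle\ne0$. For this level we have the exact relation
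$$
\langle e_l,\psi\rangle'=\langle e_l,\psi'\rangle+\sum_n\langle u_n,\Lambda u_l\rangle\langle e_n,\psi\rangle~.
$$
The sum runs over finitely many levels at that zero, and $E_n>E_0$ for $n\ne0$. By (27), the right side is asymptotic to a nonzero multiple of $r_0$. Integration gives $|\langle e_l,\psi\rangle|\ge ca^{-2}r_0$, which is not $O(r_l)$. Hence {\em the scheme is never complete for closed universes}. This finishes the proof of the result stated in Section 1. The obstruction concerns the limits (5) and does not exclude the exact solutions conjectured in [8].

\medskip

{\bf 8}. Finally, we return to the angles for $\kappa\le0$. Write $\beta_n=i{\cal I}_n^{1/2}e^{-i\theta_n^0}$. By (14), every solution in ${\cal S}$ satisfies
$$
q_n=\rho_n\left[\sqrt{2{\cal I}_n}\,\sin\left(\theta_n^0+\Delta\theta_n\right)+o(1)\right]~.
$$
So the angle formula of [3] survives the coupling of the levels, with an error that tends to zero. In the complete case, $({\cal I}_n,\theta_n^0+\Delta\theta_n)$ are action-angle variables for the whole of Eq.~(1).

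The Laplace-type integral $\Delta\theta_n$ diverges as $\Omega\to-\infty$, since its integrand grows like $W_n^{1/2}$. Its geometrical part, defined as in [3], is
$$
\Delta\theta_n^g=\frac12\left[e^{Q\Omega}\rho_n\dot\rho_n\right]_0^\Omega-\int_0^\Omega e^{Q\tilde\Omega}\dot\rho_n^2\,d\tilde\Omega~.
$$
This part converges, because (11) gives $\dot\rho_n=O(\rho_n)$ and $e^{Q\Omega}\rho_n^2\sim W_n^{-1/2}$.

For the flat universe with $V=m^2\phi^2$, everything is explicit. Put $\nu=|Q|/3$ and $\xi=\xi_0a^{3/2}$, where $\xi_0=\frac23\sqrt{m(2n+1)}$. Let $\vartheta(\xi)$ be the phase of the Hankel function $H_\nu^{(1)}(\xi)$, normalized by $\vartheta(\xi)-\xi\to-\frac{\pi\nu}{2}-\frac\pi4$. Then
$$
\rho_n^2=\frac\pi3\,e^{-Q\Omega}\,|H_\nu^{(1)}(\xi)|^2~,\qquad \Delta\theta_n=\vartheta(\xi_0)-\vartheta(\xi)~.
$$

By (3), the dynamical angle $\Delta\theta_n^d=\Delta\theta_n-\Delta\theta_n^g$ is the integral of ${\cal E}={\cal T}+{\cal U}$, where
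$$
2{\cal T}=e^{Q\Omega}\dot\rho_n^2+e^{-Q\Omega}\rho_n^{-2}~,\qquad 2{\cal U}=e^{Q\Omega}W_n\rho_n^2~.
$$
Eq.~(3) also gives $\dot{\cal E}=-Q{\cal T}+(Q-3){\cal U}$ and $\partial_\Omega(e^{Q\Omega}\rho_n\dot\rho_n)=2{\cal T}-2{\cal U}$. Therefore
$$
\Delta\theta_n^d=\left[-\frac23{\cal E}+\left(\frac12-\frac Q3\right)e^{Q\Omega}\rho_n\dot\rho_n\right]_0^\Omega~.
$$
Since $\frac23{\cal E}-\xi\to0$ by (11), the total geometrical angle is
$$
\Delta\theta_n^g(-\infty)=\frac\pi4+\frac{\pi|Q|}{6}+\vartheta(\xi_0)-\frac23{\cal E}(0)+\left(\frac12-\frac Q3\right)\rho_n(0)\dot\rho_n(0)~.
\eqno(28)
$$

If $\Psi$ is quantized, the $\beta_n$ become invariant annihilation operators of the kind sought in [3,6]. In the complete case they and their adjoints determine the whole field. By (10), the squeezing part of the Bogoliubov map from these operators to the instantaneous ones has operator norm $O(a^{-3/2})$. In the accelerator analogy of [3], the ${\cal I}_n$ are the Courant-Snyder invariants of infinitely many coupled oscillations, measured after the coupling has ceased to act.

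\bigskip
\bigskip

\centerline{REFERENCES}

\bigskip

\noindent
[1] V.P. Ermakov, Univ. Izv. Kiev, Ser. III {\bf 9} (1880) 1; H.R. Lewis Jr., J. Math. Phys. {\bf 9} (1968) 1976

\noindent
[2] W.E. Milne, Phys. Rev. {\bf 35} (1930) 863; E. Pinney, Proc. Am. Math. Soc. {\bf 1} (1950) 681

\noindent
[3] H.C. Rosu, J. Socorro, Ermakov approach for minisuperspace oscillators, gr-qc/9908028

\noindent
[4] H. Rosu, P. Espinoza, M. Reyes, gr-qc/9910070; H. Rosu, P. Espinoza, gr-qc/9912033; P.B. Espinoza, math-ph/0002005

\noindent
[5] S.P. Kim, Third quantization and quantum universes, arXiv:1212.5355

\noindent
[6] S.P. Kim, Massive scalar field quantum cosmology, arXiv:1304.7439

\noindent
[7] C. Kiefer, Phys. Rev. {\bf D 38} (1988) 1761

\noindent
[8] S.W. Hawking, D.N. Page, Phys. Rev. {\bf D 42} (1990) 2655; F. Embacher, Quantum cosmology in the energy representation, gr-qc/9605021

\noindent
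[9] A.D. Rendall, Class. Quantum Grav. {\bf 24} (2007) 667, gr-qc/0611088

\noindent
[10] C. G\'erard, M. Wrochna, Ann. Henri Poincar\'e {\bf 18} (2017) 2715; for the two-component WDW equation see A. Mostafazadeh, J. Math. Phys. {\bf 39} (1998) 4499

\noindent
[11] T. Kato, J. Math. Soc. Japan {\bf 5} (1953) 208

\noindent
[12] F.W.J. Olver, Asymptotics and Special Functions. Academic Press, New York 1974, Chapter 6

\noindent
[13] J. Derezi\'nski, C. G\'erard, Scattering Theory of Classical and Quantum $N$-Particle Systems. Springer, Berlin 1997

\noindent
[14] M. Dimassi, J. Sj\"ostrand, Spectral Asymptotics in the Semi-Classical Limit. Cambridge University Press 1999, Chapters 7 and 8; B. Helffer, D. Robert, J. Funct. Anal. {\bf 53} (1983) 246

\noindent
[15] C. Fefferman, D.H. Phong, Proc. Natl. Acad. Sci. USA {\bf 75} (1978) 4673; L. H\"ormander, The Analysis of Linear Partial Differential Operators III. Springer, Berlin 1985, Section 18.6

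\noindent
[16] I. Herbst, E. Skibsted, Absence of quantum states corresponding to unstable classical channels, arXiv:0710.0594

\noindent
[17] B. Simon, Ann. Inst. H. Poincar\'e {\bf A 38} (1983) 295

\end{document}
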